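\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Gaussian statistics of the Neumann count]{Gaussian statistics of the Neumann count on all trees and on almost all quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neumann count of an eigenfunction on a metric graph is its number of local extrema. Alon and Band showed that its fluctuations are binomial on trees with interior vertices of degree three, and conjectured a Gaussian limit for large graphs. We prove this conjecture for all trees, with an exact formula for the distribution. We also prove it for complete graphs and for almost all graphs, uniformly in the rationally independent edge lengths. On these graphs the Neumann and nodal surpluses are asymptotically jointly Gaussian. Each has variance asymptotic to a quarter of the first Betti number, and their correlation is negative and bounded away from zero.
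\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Nodal and Neumann counts}
A \emph{standard graph} $\Gamma_\ell$ is a finite connected metric graph without vertices of degree two, equipped with the Laplacian and Neumann--Kirchhoff vertex conditions. Let it have $n$ vertices, $E>1$ edges and first Betti number $\beta=E-n+1$. Its leaves form the set $\partial\Gamma$ and its other vertices the set $\mathcal V_{in}$. The edge lengths $\ell_e$ are always assumed rationally independent.

Number the eigenfunctions from zero. One of them is \emph{generic} if its eigenvalue is simple, it vanishes at no vertex, and its derivatives vanish at no interior vertex. If the $j$th eigenfunction is generic, let $\phi(j)$ and $\mu(j)$ count its zeros and its critical points inside the edges. The \emph{nodal surplus} and the \emph{Neumann surplus} are
\[
\sigma(j)=\phi(j)-j,\qquad \omega(j)=\mu(j)-j .
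\]
Natural density on the generic indices makes $(\sigma,\omega)$ a random vector, symmetric about $(\beta/2,(\beta-|\partial\Gamma|)/2)$; see \cite[Section 6]{Alon}.

\subsection*{Known results on the statistics}
The central theorem of Alon's thesis \cite[Section 9]{Alon}, which comes from \cite{ABB18,AB}, computes two distributions. On a tree of cycles $\sigma\sim\mathrm{Bin}(\beta,\frac12)$. On a tree with all interior degrees equal to three, $\omega+|\mathcal V_{in}|+1\sim\mathrm{Bin}(|\mathcal V_{in}|,\frac12)$.

The second formula led Alon and Band to conjecture that $\omega$ becomes Gaussian on large graphs. They also asked how $\sigma$ and $\omega$ are correlated. The corresponding conjecture for $\sigma$ goes back to Gnutzmann, Smilansky and Weber \cite{GSW}. It was proved for stowers and mandarins, and tested numerically on complete and random graphs, in \cite{ABB24}; see also the survey \cite{BeGn}. For matrices, Alon, Mikulincer and Urschel \cite{AMU} found a semicircle law instead.

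\subsection*{New results on the Neumann statistics}
Our first result removes the degree assumption on trees. For independent standard Cauchy variables $x_i$, put
\[
W_d=\sum_{i=1}^{d-1}\sgn x_i-\sgn\Big(\sum_{i=1}^{d-1}x_i\Big).
\]

\begin{thm}\label{thm:tree}
On any tree, $2\omega+|\partial\Gamma|$ is distributed as a sum of independent copies of $W_{\deg v}$, one for each $v\in\mathcal V_{in}$. For an absolute constant $c>0$,
\[
c\,(|\partial\Gamma|-2)\le\Var\omega\le\tfrac14(|\partial\Gamma|-2),
\]
with equality on the right exactly when all interior degrees are three. Along any sequence of trees with $|\partial\Gamma|\to\infty$, the standardized Neumann surplus converges in distribution to $N(0,1)$.
\end{thm}

The main result concerns the opposite extreme, where there are no bridges and no such product structure. Let $G(n,p)$ be the Erd\H{o}s--R\'enyi graph.

\begin{thm}\label{thm:main}
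There are absolute constants $\delta,c>0$ with the following property. Let $n^{-\delta}\le p=p(n)\le1$. There are sets $\mathcal G_n$ of graphs with $\Prob(G(n,p)\in\mathcal G_n)\to1$, and numbers $\rho_n\in[c,\frac12]$, such that for any graphs $\Gamma^{(n)}\in\mathcal G_n$, any rationally independent lengths on them, and any fixed real $(\lambda_1,\lambda_2)\neq0$, the variable
\[
Z=\lambda_1(2\sigma-\beta)+\lambda_2(2\omega-\beta)
\]
satisfies
\[
\Var Z=(\lambda_1^2+\lambda_2^2-2\rho_n\lambda_1\lambda_2+o(1))\beta,
\qquad \frac{Z}{\sqrt{\Var Z}}\xrightarrow{\ \mathcal D\ }N(0,1).
\]
\end{thm}

The case $p=1$ gives complete graphs and $p=\frac12$ gives almost all graphs. On them the Alon--Band conjecture holds with $\Var\omega\sim\beta/4$, and the correlation of $\sigma$ and $\omega$ is $-\rho_n+o(1)$. The nodal marginal also has variance $\sim\beta/4$, rather than the value $E/3$ suggested heuristically in \cite{GSW}.

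\subsection*{The structure of the paper}
Section~\ref{sec:pre} writes both surpluses in terms of a Cauchy-tailed random matrix and its null vector. Section~\ref{sec:tree} treats trees. Section~\ref{sec:green} bounds the resolvent of the matrix. Section~\ref{sec:weak} obtains Gaussian fluctuations from the small entries, and Section~\ref{sec:strong} controls the large ones. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

Several ideas are borrowed. Exact averaging over Cauchy disorder is due to Lloyd \cite{Ll}, and our resolvent martingale is akin to \cite{vSW}. Lemma~\ref{lem:deloc} is inspired by resonant delocalization \cite{AW} and by fractional moments for L\'evy matrices \cite{BoGu}. Replacing small entries by Gaussian ones follows \cite{ALY}, and conditionally Gaussian eigenvectors appear in \cite{ALM,BS}. Section~\ref{sec:weak} combines a Kac--Rice formula with Stein's moment recursion.

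\section{Preliminaries}\label{sec:pre}

\subsection{The secular manifold}
Our graphs have no loops. To an eigenvalue $k^2$ attach the phases $\kappa_e=k\ell_e \bmod 2\pi$. They lie on the secular manifold $\Sigma$, the zero set of a trigonometric polynomial of degree one in each $\kappa_e$.

We use the following facts from \cite[Sections 4--6]{Alon}, which build on \cite{BaGa}. Generic eigenfunctions correspond to an open subset of $\Sigma$ of full measure. On it $\sigma$ and $\omega$ are functions of $\kappa$, and no component of the unit normal $\hat n$ vanishes. The law of $(\sigma,\omega)$ is its law under the probability measure
\begin{equation}\label{eq:BG}
\sum_{e_0}\frac{\ell_{e_0}}{\sum_e\ell_e}\,\Prob_{e_0},\qquad d\Prob_{e_0}=\frac{\pi}{(2\pi)^E}|\hat n_{e_0}|\,ds .
\end{equation}
Each $\Prob_{e_0}$ has mass one, and almost every circle in the direction $e_0$ meets $\Sigma$ at most twice, hence exactly twice. Therefore \emph{under $\Prob_{e_0}$ the phases $\kappa_e$, $e\ne e_0$, are independent and uniform.} The measures $\Prob_{e_0}$ are mutually equivalent, so almost surely no $\sin\kappa_e$ vanishes.

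Let $x_{v,e}=\partial_ef(v)/(kf(v))$, with the outgoing derivative. By \cite[Section 3]{Alon},
\begin{equation}\label{eq:diff}
2(\omega-\sigma)=-|\partial\Gamma|+\sum_{v\in\mathcal V_{in}}\sum_{e\ni v}\sgn x_{v,e}.
\end{equation}

\subsection{The vertex matrix}
For $e=uv$ and a normalization $D>0$, set
\[
a_e=\frac1{D\sin\kappa_e},\qquad c_e=\frac{\cot\kappa_e}D,\qquad
M_e=\begin{pmatrix}c_e&-a_e\\-a_e&c_e\end{pmatrix},\qquad M=\sum_eM_e,
\]
where $M_e$ acts on the coordinates $u,v$. The vector $f$ of vertex values spans $\ker M$ \cite{KS}. Labelling the endpoints so that $|f_v|\le|f_u|$, define
\[
\tau_e=f_v/f_u,\qquad s_e=\sgn(\tau_ea_e),\qquad r_e=\sgn(\tau_ea_e-c_e).
\]
Let $\sig M$ be the number of positive eigenvalues minus the number of negative ones.

\begin{lem}\label{lem:formula}
If $\partial\Gamma=\emptyset$, then $2\sigma-\beta=\sig M-\sum_es_e$ and $2\omega-\beta=\sig M+\sum_er_e$.
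\end{lem}

\begin{proof}
The edge $e$ carries $\lfloor k\ell_e/\pi\rfloor+(1-s_e)/2$ zeros, as in \cite{GSW}. The form $\int(f'^2-k^2f^2)$ is the direct sum of its restrictions to functions vanishing at the vertices and to edgewise solutions. On the latter it equals $kD\langle f,Mf\rangle$. So the number of eigenvalues below $k^2$ is $\sum_e\lfloor k\ell_e/\pi\rfloor+(n-1-\sig M)/2$, which gives the first formula.

Next, $x_{u,e}=D(\tau_ea_e-c_e)$ has sign $r_e$, and $x_{v,e}=D(a_e/\tau_e-c_e)$ has sign $s_e$. Apply \eqref{eq:diff}.
\end{proof}

\section{The Neumann statistics of trees}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Work under $\Prob_{e_0}$ and orient the tree away from $e_0$. If $e$ leads from $v$ to its child $w$, then $\arctan x_{v,e}+\arctan x_{w,e}=\kappa_e\bmod\pi$. The Kirchhoff condition determines $x_{w,e}$ from the edges below $w$. By induction from the leaves, the variables $x_{v,e}$, with $e$ leading from $v$ to a child, are independent standard Cauchy variables. The remaining variable at $v$ is minus their sum. Since $\sigma=0$ on a tree, \eqref{eq:diff} gives the stated law for every $e_0$.

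A sum of $m=d-2$ standard Cauchy variables has the law of $mx_2$, and $|x_2/x_1|$ has density $4\log(1/s)/(\pi^2(1-s^2))$. Hence
\[
\E W_d^2=d-2(m+1)\Prob(|x_1|>m|x_2|)=d-\frac{8(m+1)}{\pi^2}\int_0^{1/m}\frac{\log(1/s)}{1-s^2}\,ds .
\]
The subtracted term is $2$ for $m=1$. For $m\ge2$ it is $O(\log d)$ and at least $8\pi^{-2}(1+1/m)(1+\log m)>2$. Also $\E W_d^2>0$ for each $d\geq 3$. The variance bounds follow from $\sum_{\mathcal V_{in}}(\deg v-2)=|\partial\Gamma|-2$.

Finally, drop the last term of $W_{\deg v}$ whenever $\deg v>|\partial\Gamma|^{1/4}$. The dropped terms have total variance $O(|\partial\Gamma|^{3/4})$. What remains is a sum of independent centred variables bounded by $|\partial\Gamma|^{1/4}$, and Lindeberg's theorem applies.
\end{proof}

\section{The resolvent of the vertex matrix}\label{sec:green}

\subsection{Conventions}
From now on $\Gamma=G(n,p)$, $D=np$, $Q=n^\theta$, $\eta_0=Q/n$ and $\delta=\theta/200$. Exponents $C$ in $Q^C$ are absolute constants. Finitely many occur, and $\theta>0$ is chosen last so that each such power is at most $n^{0.001}$. Multiplicative constants may depend on $\theta$, on $\lambda_1,\lambda_2$, and on the order of a moment.

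An event holds with overwhelming probability (\emph{w.o.p.}) if it fails with probability $O(n^{-A})$ for every $A$. Unless $\Prob_{e_0}$ is specified, $\Gamma$ is random and all phases are independent and uniform. \emph{Typical} graphs form a set of probability $1-o(1)$, which we shrink finitely many times. By Markov's inequality, an event of probability $q=o(1)$ has conditional probability at most $\sqrt q$ on typical graphs. We use Freedman's inequality, the matrix Bernstein inequality, the Efron--Stein inequality and Gaussian concentration in their usual forms.

We write $\|\cdot\|_1$ for the sum of the absolute values of the entries, and $\|\cdot\|_{\tr}$ for the trace norm. A resolvent $G=G(i\eta)=(N-i\eta)^{-1}$ satisfies the Ward identity $\eta G^*G=\im G$.

\subsection{Averages and individual entries}
Let $\mathcal R$ be a fixed graph on $n$ vertices with degrees in $[D/3,D]$, and let $H$ be a fixed real symmetric matrix. Put
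\[
N=H+\sum_{e\in\mathcal R}M_e,\qquad G^0=(H-i\eta-i\deg_{\mathcal R}/D)^{-1},
\]
where $\deg_{\mathcal R}$ is the diagonal matrix of degrees. Then $\|G^0\|\le3$. For $\eta\le1$ also $\im G^0\succeq\frac13(1+H^2)^{-1}$, because $\im(H-iA)^{-1}=(HA^{-1}H+A)^{-1}$.

The eigenvalues $\cot(\kappa_e/2)$ and $-\tan(\kappa_e/2)$ of $DM_e$ are holomorphic in $e^{i\kappa_e}$ on the unit disc. They have negative imaginary part and equal $-i$ at the centre. So \emph{averaging a bounded holomorphic function of $G$ over $\kappa_e$ replaces $M_e$ by $-i/D$ on the two endpoints.}

\begin{lem}\label{lem:avg}
Let $\eta_0\le\eta\le1$, let $U$ be a set of vertices, and let $\varphi(z)$ be $z$ or $z\log(1-iz)$. Then w.o.p., uniformly in $H$,
\[
\Big|\sum_{v\in U}\big(\varphi(G_{vv})-\varphi(G^0_{vv})\big)\Big|\le\sqrt{n/\eta}\,\log^4n .
\]
\end{lem}

\begin{proof}
Reveal the phases in uniformly random order. Let $G_j$ be the resolvent after $j$ steps, with each of the $m_j$ unrevealed edges replaced by $-i/D$. Then $\varphi((G_j)_{vv})$ is a martingale. Moreover $\im G_j=G_j^*A_jG_j$, where $A_j$ is $\eta$ plus the unrevealed degree divided by $D$.

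Put $\Delta=G_{j+1}-G_j$. Given the next edge, $G_j$ and $\tr\im G_j$ are preserved in mean. So the mean of $\|A_{j+1}^{1/2}\Delta\|_{HS}^2$ is $\tr G_j^*(A_j-A_{j+1})G_j$. Average over the edge and use that $\Delta$ has rank at most two:
\[
\E_j\|\Delta\|_{\tr}^2\le\frac{2\tr\im G_j}{\eta m_j},\qquad \|\Delta\|_{\tr}\le\frac4\eta .
\]
Stop when $\tr\im G_j>4n$. Until then these second moments sum to $O(n\log n/\eta)$. Freedman's inequality for $\tr G_j$ shows that w.o.p.\ we never stop. It then gives the claim, since $|\varphi'|\le C\log n$ on the relevant half-disc.
\end{proof}

Let $\langle\cdot\rangle_u$ denote the average over the $\mathcal R$-neighbours $v$ of $u$.

\begin{lem}\label{lem:deloc}
Suppose that $\langle((1+H^2)^{-1})_{vv}\rangle_u\ge\frac1{10}$ for all $u$, and let $\eta_0\le\eta\le1$. Then w.o.p.:
\begin{enumerate}
\item $|G_{vw}(i\eta')|\le Q/2$ for all $v,w$ and all $\eta'\ge\eta$;
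\item $\im G_{vv}\ge|G_{vv}|^2/Q$ at $i\eta$, whenever $|G_{vv}|\ge(n\eta)^{-1/20}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g_v=G_{vv}$, $y_v=\im g_v$, $\eps=Q^{-1/200}\le p$, $m=\eps^{-3}$ and $K=n\eta\geq Q$. Let $\Omega(\eta)$ be the event that $y_v\ge\eps^2|g_v|^2$ whenever $|g_v|\ge K^{-1/20}$. It always holds for $\eta\ge1$. We show that $\Omega(2\eta),\Omega(4\eta),\dots$ imply $\Omega(\eta)$ outside an event of probability $O(n^{-A})$. These errors add over $O(\log n)$ scales.

\emph{Step 1: consequences of the larger scales.} Halving $\eta$ changes $|g_v|$ and $\im(-1/g_v)$ by a factor at most two. Thus
\begin{equation}\label{eq:apriori}
|g_v|\le2+2\sqrt{y_v}/\eps,\qquad |G_{vw}|\le m .
\end{equation}
For the second bound, note that $y_v\le C\eps^{-2}$ at all scales above $\eta$, and integrate $|\partial_\eta G_{vw}|\le\sqrt{y_vy_w}/\eta$. This also yields (1).

Lemma~\ref{lem:avg} gives $\langle y\rangle_u\ge c$ and the Zygmund-type inequality $\langle y\log(1+y)\rangle_u\le C+\frac\pi2\langle|g|\rangle_u$. Since $y\le\sqrt{y/\eps}+y\log(1+y)/\log(1/\eps)$, we obtain
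\begin{equation}\label{eq:gain}
\langle\sqrt y\rangle_u\ge c\,\eps\log n .
\end{equation}
Let $\Omega'$ be the event that \eqref{eq:apriori} and \eqref{eq:gain} hold, and that each vertex meets at most $m$ edges with $|a_e|\ge1/m$. The last condition holds w.o.p. It remains to bound $\Prob(\Omega'\setminus\Omega(\eta))$.

\emph{Step 2: resampling at a vertex $u$.} Generate the phases at $u$ as follows. First generate those with $|a_e|>1$. Give the other edges phases with $|a_e|<1/m$. Then overwrite each of these independently, with the appropriate probability, by a phase with $1/m\le|a_e|\le1$. Let $T$ be the set of overwritten neighbours.

Condition on everything except the overwriting. If $\Omega'$ is still possible, fix one outcome in $\Omega'$ and denote its objects by $N',G',T'$. Link $v\neq w$ if $|G'_{vw}|>K^{-1/3}$. By the Ward identity each vertex has at most $nmK^{-1/3}$ links.

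Call $v\in T\setminus T'$ \emph{isolated} if it has no link to $T\cup T'\cup\{u\}$. Given $|T|\le m$, draw $T$ in random order. Each draw lies in $T'$, or is linked to $T'\cup\{u\}$ or to an earlier draw, with conditional probability at most $K^{-1/4}$. Use also the reversed order. W.o.p.\ all but $2\log n$ elements of $T$ are isolated.

Let $L=\sqrt{\log n}$ and $\alpha_v=\eps/(L\sqrt{y'_v})$. Call $v\in T$ \emph{useful} if $y_v'\ge\eps^2$ and $\alpha_v\le|a_{uv}|\le2\alpha_v$. Here $1/m\ll\alpha_v\ll1$. These events are independent, and by \eqref{eq:gain} their expected number is at least $cL\log n$. So w.o.p.\ at least $cL\log n$ vertices are useful and isolated.

\emph{Step 3: the conclusion.} Suppose that $\Omega'$ holds and $|g_u|\ge K^{-1/20}$. Set $h=G\e_u/g_u$ and
\[
J=(N'-i\eta)h=\e_u/g_u+(N'-N)h .
\]
Then $J$ is supported on $T\cup T'\cup\{u\}$, and $\|J\|_1\le Cm^2K^{1/20}\le K^{0.09}$. At a useful isolated vertex,
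\[
h_v=g_v'J_v+o(1),\qquad J_v=(a_{uv}-a'_{uv})-(c_{uv}-c'_{uv})h_v .
\]
By \eqref{eq:apriori}, $\alpha_v|g_v'|\le4/L$, so $|J_v|\ge\alpha_v/4$. As $\im G'\succeq0$, we may discard the block of non-isolated vertices:
\[
\frac{y_u}{|g_u|^2}=\eta\|h\|^2=J^*(\im G')J\ge cL\log n\cdot\frac{\eps^2}{L^2}-K^{-1/3}\|J\|_1^2\ge\eps^2.\qedhere
\]
\end{proof}

Colour the edges of $\Gamma$ red and blue by fair coins. W.o.p.\ all red and blue degrees are $D/2+O(\sqrt D\log n)$. Lemma~\ref{lem:avg} for the blue graph at $\eta=1$ shows that the blue part $H$ of $M$ satisfies the hypothesis of Lemma~\ref{lem:deloc} for the red graph, with $\frac12-o(1)$ in place of $\frac1{10}$. A perturbation of norm at most one costs a factor three in this bound. One of rank at most $\sqrt n$ costs $o(1)$.

Thus Lemma~\ref{lem:deloc} applies to $M$, and to $M$ plus such perturbations if they are independent of the red phases. It also applies after deleting one specified edge. We call all these matrices \emph{admissible}.

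\section{The weak edges}\label{sec:weak}

In this section $\Gamma$ is typical, the measure is $\Prob_{e_0}$, and $\|f\|^2=n$. All estimates are uniform in $e_0$.

\begin{prop}\label{prop:weak}
There is $\alpha=Q^{-C}\le Q^{-200}$ with the following property. Let $h_e=h(\kappa_e;f_u,f_v)$ be bounded by $C\log n$ and vanish for $|a_e|>2\alpha$. Assume that for every fixed $f$,
\begin{equation}\label{eq:orth}
\int h_e\,d\kappa_e=\int a_eh_e\,d\kappa_e=\int c_eh_e\,d\kappa_e=0 .
\end{equation}
Put $X=E^{-1/2}\sum_{e\ne e_0}h_e$ and $V=E^{-1}\sum_{e\ne e_0}h_e^2$, and assume $V\le C$ w.o.p. Then each moment of $X$ is bounded, and $\E X^{k+1}=k\,\E[VX^{k-1}]+o(1)$ for each $k\ge0$.
\end{prop}

The idea is to vary one phase while keeping $f$ fixed. A sparse set of marked edges restores the equation $Mf=0$.

\subsection{Marked edges}
Let $d=Q^{100}$, and let $\varpi$ be the probability density proportional to $\exp(-1/((xd-1)(2-xd)))$ on $(1/d,2/d)$. The density of $c_e$ on this interval is at least $cd^2/D$. We can therefore mark each blue edge, with a probability at most $\frac12$ depending on $c_e$, so that two things hold. Each pair of vertices is marked with probability $\bar d/n$, where $\bar d=c_0d$ for a small constant $c_0$. On a marked edge, $x_e:=c_e$ has density $\varpi$ and $\iota_e=\sgn a_e$ is an independent fair sign.

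With $b_e=\e_u-\iota_e\e_v$, a marked edge satisfies
\begin{equation}\label{eq:rankone}
M_e=x_eb_eb_e^T+O(Q^Cn^{-2}),
\end{equation}
and the first two derivatives of the error obey the same bound. Extend $M_e$ smoothly to all real $x_e$ with these bounds.

Under $\Prob_{e_0}$ we never mark $e_0$. Let $A$ and $A^\iota$ be the adjacency and signed adjacency matrices of the marked edges. A configuration is \emph{good} if:
\begin{enumerate}
\item[(G1)] $|G_{vw}(i\eta)|\le Q$ for all $v,w$ and $\eta\ge\eta_0$;
\item[(G2)] the marked degrees are at most $d$, the norms of $A^\iota$ and $A-\bar d\,\mathbf 1\mathbf 1^T/n$ are at most $\sqrt d\log n$, and each $x_ed$ is at distance at least $\log^{-2}n$ from $\{1,2\}$;
\item[(G3)] $q_u(f)^2\ge d/Q^3$ for all $u$, where $q_u(g)^2=\sum_{e\ni u\text{ marked}}|b_e\cdot g|^2$.
\end{enumerate}

\begin{lem}\label{lem:good}
The configuration is good w.o.p.
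\end{lem}

\begin{proof}
First let the graph be random and all phases uniform. Lemma~\ref{lem:deloc} gives (G1) with $Q/2$, and Bernstein's inequality gives (G2). With $G=G(i\eta_0)$, we claim that w.o.p.
\begin{equation}\label{eq:G3}
\|z\|=1,\quad g=\eta_0Gz,\quad\|g\|\ge\tfrac12\quad\Longrightarrow\quad q_u(g)^2\ge2d/(nQ^3).
\end{equation}

Call a pair \emph{negligible} if it is absent or has $|a_e|\le n^{-1/2}$. At $u$, first generate the unmarked non-negligible edges; w.o.p.\ there are $O(\sqrt n)$ of them. Give the other pairs at $u$ negligible states, obtaining $M^-$. Then overwrite each of these pairs by a marked edge with probability $(1+o(1))\bar d/n$. The matrix $M^-$ is within $4dn^{-1/2}$ in $\|\cdot\|_1$ of an admissible matrix, so $|G^-_{vw}|\le Q$ w.o.p.

Apply Bernstein's inequality to the matrices $\eta_0^2G^{-*}b_eb_e^TG^-$, which have norm at most $4Q^2/n$. The $O(\sqrt n)$ excluded coordinates carry mass $o(1)$. Hence, for all unit $z$,
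\begin{equation}\label{eq:sample}
q_u(g^-)^2\ge\frac{\bar d}n\big(\|g^-\|^2-o(1)\big),\qquad g^-=\eta_0G^-z .
\end{equation}
On the other hand, $g^--g=G^-(M-M^-)g$ and $\|g\|_\infty\le Q/\sqrt n$. So
\[
\|g^--g\|_\infty\le CQ\,q_u(g)/\sqrt d+n^{-0.9}.
\]
If \eqref{eq:G3} failed, this would be $o(n^{-1/2})$. Then $\|g^-\|\geq\frac12-o(1)$ and $q_u(g^-)^2=o(d/n)$, contradicting \eqref{eq:sample}.

Now fix a typical graph and pass to $\Prob_{e_0}$. Fix $j$. Except with probability $O(n^{2-j})$, we have $|a_e|\le n^j$ for all $e\ne e_0$. Then $G(i\eta)$ is $n^{C(j)}$-Lipschitz in $\kappa_{e_0}$ for $\eta\ge\eta_0$. Indeed, $\partial_{\kappa_e}(DM_e)=-\frac12(1+D^2M_e^2)$ on the endpoints of $e$, and $M_{e_0}G$ is polynomially bounded by the resolvent equation.

At a point of $\Sigma$ we have $\eta_0Gf=if$. So a failure of (G1) or (G3) there forces a failure of the stronger properties above on an interval of $\kappa_{e_0}$ of length $n^{-C(j)}$. This has probability smaller than any power of $n$.
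\end{proof}

Condition (G1) gives $\|f\|_\infty\le Q$. It persists with $2Q$ under perturbations with $\|\cdot\|_1\le1/(2Q)$. For the perturbed matrix, at most $10Q^2$ eigenvalues lie in $[-2\eta_0,2\eta_0]$, and their unit eigenvectors satisfy $\|\psi\|_\infty\le4Q/\sqrt n$. Summing over dyadic scales, its eigenpairs also satisfy
\begin{equation}\label{eq:absG}
\sum_j\frac{\psi_j(v)^2}{|\lambda_j|+\eta_0}\le Q^2 .
\end{equation}

\subsection{Conditioning on the eigenfunction}
Let $\mathcal D$ consist of $f$, the colours, the marks, the signs $\iota_e$ and all unmarked phases. Consider only data that admit a good configuration. Let $B$ have the columns $(b_e\cdot f)b_e$, for marked $e$.

The diagonal of $BB^T$ is $q_u(f)^2$. With $F=\operatorname{diag}f$, its off-diagonal part is $2FAF-F^2A^\iota-A^\iota F^2$. By (G2) and (G3),
\begin{equation}\label{eq:gram}
BB^T\succeq d/Q^4 .
\end{equation}
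Moreover $BB^T$ is weakly diagonally dominant. So $e^{-sBB^T}$ has $\ell^1$ operator norm at most $\min(1,\sqrt n\,e^{-sd/Q^4})$. Integrating in $s$, we see that $(BB^T)^{-1}$ has $\ell^1$ operator norm at most one. The orthogonal projection $P$ onto $\ker B$ therefore has $\ell^1$ operator norm at most $Q^C$.

By \eqref{eq:rankone}, \eqref{eq:gram} and contraction, the set $\{x:M(x)f=0\}$ is a graph over $w=Px$. The derivative $\partial x/\partial w$ is within $Q^Cn^{-2}$ of the inclusion, in operator norm.

Let $\lambda$ be the eigenvalue of $M$ that vanishes on $\Sigma$, and let $\det'M$ be the product of the others. Then $d\Prob_{e_0}$ is proportional to $|\partial_{\kappa_{e_0}}\lambda|\,\delta(\lambda)\,d\kappa$, where $\delta$ is the Dirac measure. The first factor depends only on $f$ and $\kappa_{e_0}$. Also, $\int\delta(Mf)\,df$ over the sphere is a constant multiple of $\delta(\lambda)/|\det'M|$. So the conditional density of $w$ given $\mathcal D$ is proportional to
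\begin{equation}\label{eq:KR}
R=\frac{|\det'M(x)|\prod_e\varpi(x_e)}{|\det(B(x)B^T)|},\qquad B(x)=\partial_x(M(x)f).
\end{equation}
The same expression gives the joint density of $w$ and one unmarked phase $\kappa_e$, $e\neq e_0$, on the set $|a_e|<1/d$. The denominator is $(1+o(1))\det BB^T$.

\begin{lem}\label{lem:gap}
Given $\mathcal D$, the probability that the configuration is good and that $M|_{f^\perp}$ has an eigenvalue in $[-\gamma,\gamma]$ is at most $Q^Cn\gamma$.
\end{lem}

\begin{proof}
We may assume $n\gamma\le1$. Let $\Pi=\eta_0\im G(i\eta_0)-ff^T/n$ and $\xi_e=-\iota_e\Pi_{uv}$. Consider the flow $\dot w=P\xi$, started at a good point and run for a time $s_0=Q^{-C}$.

The entries of $\xi$ and $\partial_x\xi$ are $O(Q^C/n)$, and there are at most $nd$ marked edges. So $\|\dot M\|_1$ and the divergence of the field are at most $Q^C$. For $s_0$ small enough, the consequences of (G1) persist, and the Jacobian and $\prod\varpi(x_e)$ change by bounded factors.

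We show that the small eigenvalues move almost linearly. Put $\epsilon=Q^2\sqrt d\log n/n$. Since $\Pi\succeq0$ has diagonal at most $2Q^2/n$, Schur's bound for entrywise products and (G2) give
\[
\sum_e\xi_eb_eb_e^T=A\circ\Pi-\operatorname{diag}((A^\iota\circ\Pi)\mathbf 1)=\frac{\bar d}n\Pi+S,
\qquad\|S\psi\|\le C\epsilon\sqrt n\,\|\psi\|_\infty .
\]
As $\Pi f=0$, we have $B\xi=Sf$. By \eqref{eq:gram}, $\|\xi-P\xi\|\le C\epsilon Q^3\sqrt{n/d}$. For a unit eigenvector $\psi$ with eigenvalue $|\lambda|\le2\eta_0$ it follows that
\[
\dot\lambda=\psi^T\dot M\psi=\frac{\bar d}n\,\psi^T\Pi\psi+O(Q^5\epsilon)=\frac{\bar d}n\Big(\frac{\eta_0^2}{\lambda^2+\eta_0^2}+O(Q^{-40})\Big).
\]

Decrease $s_0$ if necessary. Each eigenvalue starting in $[-\eta_0,\eta_0]$ then has a speed of order $d/n$, constant up to a factor $1+O(Q^{-40})$. So it equals an affine function of time, up to such a factor. By \eqref{eq:absG}, the product of the other eigenvalues changes by a bounded factor. Thus $R$ times the Jacobian is comparable to the modulus of a polynomial in time of degree at most $10Q^2$. By Markov's polynomial inequality, its integral over $[0,s_0]$ is at least $cs_0Q^{-4}$ times its initial value.

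Let $\mathcal Z$ be the event in the lemma and $\mathcal Z_s$ its image under the flow. We have shown that $cs_0Q^{-4}\Prob(\mathcal Z\mid\mathcal D)\le\int_0^{s_0}\Prob(\mathcal Z_s\mid\mathcal D)\,ds$. By the speed estimate, a given point belongs to $\mathcal Z_s$ for a set of times of measure at most $CQ^2n\gamma/d$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weak}}
Let $M^+$ be the inverse of $M$ on $f^\perp$, extended by zero. Set $\chi=\chi_0(\gamma^2\tr(M^+)^2)$, where $0\le\chi_0\le1$ is smooth, equals one on $[0,1]$ and vanishes beyond $2$. Take $\gamma=Q^{-C}/n$ with $C$ large. On a good configuration, $\chi\ne1$ forces a non-zero eigenvalue of modulus at most $CQ\gamma$. By Lemmas~\ref{lem:good} and~\ref{lem:gap},
\begin{equation}\label{eq:cut}
\E[(1-\chi)\Phi]\le Q^{-1}\E\Phi+o(1)
\end{equation}
for every polynomially bounded $\Phi\ge0$ that depends only on $\mathcal D$. Both $X$ and $V$ depend only on $\mathcal D$, since $2\alpha<1/d$.

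Fix $e\ne e_0$ with $|a_e|\le2\alpha$. Fix $w$ and all of $\mathcal D$ except $\kappa_e$, and regard $(a,c)=(a_e,c_e)$ as a parameter in $[-2\alpha,2\alpha]^2$. Up to a negligible error, we may assume that some such phase gives a good configuration, and that $\chi\neq0$ for some such phase. The exponents $C$ below do not depend on $\alpha$.

Actual phases satisfy $|c|\le|a|$ and $|a|\ge1/n$. For them, solving $Mf=0$ gives
\[
x(a,c)-x(0,0)=-B^T(BB^T)^{-1}M_ef+O(a^2)\quad\text{in }\|\cdot\|_1 ,
\]
because the error from \eqref{eq:rankone} is at most $Q^Cn^{-3/2}|a|$. Hence $\Delta=M(a,c)-M(0,0)$ is a linear function of $(a,c)$ of size $Q^C|a|$, plus $O(a^2)$, in $\|\cdot\|_1$. Also $\Delta f=0$.

Where $\chi\ne0$, \eqref{eq:absG} gives $|M^+_{uv}|\le Q^C$ and $\gamma\|M^+\e_v\|^2\le Q^C$. If $\alpha$ is small enough, the resolvent series extends these bounds to the whole square. Now expand
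\[
\det{}'(M+\Delta)=\det{}'M\cdot\det(1+M^+\Delta),\qquad (M+\Delta)^+=\sum_{j\ge0}(-M^+\Delta)^jM^+ .
\]
The first two derivatives of $\log\varpi$ are at most $Q^C$, by (G2). The logarithm of the denominator in \eqref{eq:KR} changes by $O(Q^Cn^{-2}|a|)=O(a^2)$. Therefore $R=(1+o(1))R(0,0)$, and
\[
\chi R=R(0,0)\big(\gamma_0+\gamma_1a+\gamma_2c+O(Q^Ca^2)\big)
\]
with coefficients $\gamma_i$ independent of $\kappa_e$.

The variable $X_e=X-E^{-1/2}h_e$ does not depend on $\kappa_e$. So \eqref{eq:orth} yields
\[
|\E[\chi h_eX_e^k]|\le Q^C\,\E[|h_e|a_e^2|X_e|^k]+O(n^{-10}).
\]
W.o.p.\ $\sum_e|h_e|a_e^2\le Cn\alpha\log n$, and $\sqrt E\ge n/Q$. Choose $\alpha$ so that these bounds, summed over $e$ and divided by $\sqrt E$, give at most $Q^{-1}\E(1+|X|)^k$. Expanding $X^k-X_e^k$, we get
\[
\E[\chi X^{k+1}]=k\,\E[\chi VX^{k-1}]+o\big(\E(1+|X|)^k\big).
\]
With \eqref{eq:cut}, this bounds the even moments by induction. Then \eqref{eq:cut} removes $\chi$. \qed

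\section{The strong edges}\label{sec:strong}

An edge is \emph{strong} if $|a_e|>\alpha$. W.o.p.\ each vertex meets at most $1/\alpha$ strong edges. We consider functions of $g\in\R^n$ of the form
\[
Y(g)=\frac1n\sum_{e=uv\text{ strong}}\Xi(\kappa_e;\sqrt ng_u,\sqrt ng_v)+\frac1{n^2}\sum_{u\ne v}\Xi_0(\sqrt ng_u,\sqrt ng_v).
\]
Here $\Xi,\Xi_0$ and their derivatives up to order four in the last two variables are bounded by $Q^C$. W.o.p.\ $Y$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz, for some $\Lambda=Q^C$.

Obtain $M_0$ from $M$ by deleting the off-diagonal entries of the blue edges with $|a_e|\le n^{-2/5}$. An off-diagonal entry of $M-M_0$ has variance $t/n$, with $t\asymp n^{-2/5}$. W.o.p.\ $\|M-M_0\|\le n^{-1/5}\log n$. Put $G_0=(M_0-it)^{-1}$. Given the configuration, let $\hat g$ be centred Gaussian with covariance $\im G_0/n$, and let $\bar Y$ be the conditional mean of $Y(\hat g)$.

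\begin{prop}\label{prop:strong}
For typical $\Gamma$ and every $e_0$,
\[
\Prob_{e_0}\big(|Y(f/\sqrt n)-\E\bar Y|>\alpha^4\big)\le\alpha^4 .
\]
Here $\E\bar Y$ is taken over the random graph and uniform phases.
\end{prop}

\subsection{A matrix with a Gaussian component}
Let $\hat M=M_0+W$, where $W$ is an independent GOE matrix with off-diagonal variance $t/n$. Both $M_0$ and $\hat M$ are admissible.

\begin{lem}\label{lem:GOE}
W.o.p.\ every unit vector $u$ with $\|\hat Mu\|\le\eta_2:=n^{-0.46}$ satisfies $|Y(u)-\bar Y|\le2n^{-0.005}$.
\end{lem}

\begin{proof}
Let $m(z)=\frac1n\tr(M_0-z)^{-1}$. W.o.p.
\begin{equation}\label{eq:m}
|m(x+i\eta)-i|\le C(|x|+n^{-1/6})\qquad(x\in\R,\ t/2\le\eta\le2t).
\end{equation}
This is trivial for $|x|\ge n$. Otherwise apply Lemma~\ref{lem:avg} to the red graph, on a fine net of $(x,\eta)$. Since $\|G^0\|\le3$, we can then restore the deleted entries and replace $x+i\eta+i\deg_{\mathcal R}/D$ by $i/2$, within the stated error. Finally apply Lemma~\ref{lem:avg} to the blue graph. From now on only $W$ is random.

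\emph{Step 1: a change of measure.} Given $W$, sample $g$ with density
\[
(2\pi)^{-n/2}\mathcal Z\exp\Big(-\frac{\|g\|^2}2-\frac{\|\hat Mg\|^2}{2\eta_2^2}\Big),\qquad\mathcal Z=\det(1+\hat M^2/\eta_2^2)^{1/2}.
\]
Replacing $\mathcal Z$ by $1/\E\mathcal Z^{-1}$ defines another probability law $\tilde\Prob$ of $(W,g)$. In standard Gaussian coordinates, $\log\mathcal Z$ has squared Lipschitz constant $O(t/\eta_2^2)=O(n^{0.52})$. So w.o.p.\ $\mathcal Z\,\E\mathcal Z^{-1}\le\exp(n^{0.53})$. By Lemma~\ref{lem:deloc}, also $\E[\|g\|^2\mid W]\le Qn^{0.54}$ w.o.p.

Let $\mathcal A$ be the set of unit vectors with $|Y-\bar Y|\ge n^{-0.005}$. Suppose that $W$ satisfies these two bounds and that $u$ violates the lemma. The shift $n^{0.28}u$ has squared Cameron--Martin norm at most $2n^{0.56}$. So with conditional probability at least $\frac12\exp(-n^{0.56})$ we have $\|g-n^{0.28}u\|\le2\sqrt Q\,n^{0.27}$. In that case $\|g\|\ge\frac12n^{0.28}$ and $g/\|g\|\in\mathcal A$. It therefore suffices to prove
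\begin{equation}\label{eq:angular}
\tilde\Prob\big(g/\|g\|\in\mathcal A\ \big|\ \|g\|=r\big)\le\exp(-n^{0.58})\qquad(r\ge\tfrac12n^{0.28}).
\end{equation}

\emph{Step 2: the law of the direction.} For fixed $g$, the vector $Wg$ has covariance $\frac tn(\|g\|^2+gg^T)$. Thus the direction $u$ in \eqref{eq:angular} has density proportional to
\[
\exp\Big(-\frac n{2s}\Big(\|M_0u\|^2-\frac t{s+t}\langle u,M_0u\rangle^2\Big)\Big),\qquad s=t+\frac{n\eta_2^2}{r^2}=t(1+O(n^{-0.08})).
\]
This function is at least $e^{-n\|M_0u\|^2/2s}$. By Gaussian integration it is at most
\[
n\int_\R e^{-nx^2/2t}\,e^{-n\|(M_0-x)u\|^2/2s}\,dx .
\]

For a standard Gaussian vector $\xi$, let $g_x=\sqrt{s/n}\,((M_0-x)^2+\eta^2)^{-1/2}\xi$. By \eqref{eq:m}, w.o.p.\ $\|g_0\|^2=(s/\eta)(1+O(n^{-1/6}))$. As $\eta$ crosses the interval with endpoints $s(1\pm n^{-1/7})$, the norm $\|g_0\|$ therefore crosses $[1,1+1/n]$. Its logarithm is $1$-Lipschitz in $\log\eta$. So we can fix $\eta$ in this interval with $\Prob(1\le\|g_0\|\le1+1/n)\ge c/n$.

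Compare integrals over the sphere with integrals over the adjacent shells of width $1/n$. The left side of \eqref{eq:angular} is then at most
\[
Cn^2\int_\R e^{-nx^2/2t}\,\frac{|\det(M_0-i\eta)|}{|\det(M_0-x-i\eta)|}\,\Prob\big(g_x\in[1-\tfrac1n,1]\mathcal A\big)\,dx .
\]
The logarithm of the determinant ratio is $n\int_0^x\re m(x'+i\eta)\,dx'$. By \eqref{eq:m}, the first two factors of the integrand have product at most $\exp(-nx^2/4t+n^{0.3})$.

The range $|x|\ge tn^{-0.008}$ thus contributes at most $\exp(-cn^{0.584})$. For smaller $x$, coupling through $\xi$ gives $\E\|g_x-\hat g\|\le Cn^{-0.008}$. The covariance of $g_x$ has norm $O(1/(nt))$. Gaussian concentration now bounds the last probability by $\exp(-cn^{0.59}/\Lambda^2)$. This proves \eqref{eq:angular}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strong}}
\emph{Step 1: concentration of $\bar Y$.} Resample the state of one pair, and let $a$ be the larger of the two values of $|a_e|$, taken as zero for an absent edge. By Lemma~\ref{lem:deloc} and the Ward identity, $G_0$ changes w.o.p.\ by at most $CQ\min(1,a)/t$ in trace norm. The Gaussian means of $\Xi$ and $\Xi_0$ are $Q^C$-Lipschitz in the covariance. So $\bar Y$ changes by at most $Q^C\min(1,a)/(nt)$. Since $\E\min(1,a^2)\le C/n$, the Efron--Stein inequality gives $\Var\bar Y\le Q^Cn^{-1/5}$.

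\emph{Step 2: a smooth maximum.} Set
\[
\eta_1=\Lambda^2\alpha^{-30}/n,\qquad r=\Lambda\alpha^{-8}\sqrt{Qn\eta_1},\qquad b=r^2\alpha^{-8}.
\]
Let $\tilde Y(g)$ be $\pm(Y(g/\|g\|)-\E\bar Y)$ times a fixed smooth cutoff in $\|g\|$, supported in $[\frac12,2]$ and equal to one at $1$. For a symmetric matrix $N$, put $\Pi_1=\eta_1^2(N^2+\eta_1^2)^{-1}$ and
\[
F(N)=b^{-1}\log\E_\xi\exp\big(b\,\tilde Y(\Pi_1\xi/r)\big).
\]
If $\|\xi\|\le2\sqrt n$, then $\|N\Pi_1\xi\|\le n^{-0.49}$. Lemma~\ref{lem:GOE} and Step 1 thus show that $F(\hat M)\le\alpha^8$, except with probability $n^{-1/6}$.

Suppose that $N$ satisfies (G1). The coordinates of $\sqrt n\,\Pi_1\xi$, and their derivatives up to order four in given entries of $N$, are Gaussian with variance at most $Q^C$. Under the tilted measure defining $F$, whose density is at most $\exp(Q^C)$, their maximum still has moments of order up to $20$ bounded by $Q^C$. Hence the derivatives of $F$ up to order four in the entries are at most $Q^C$. They are always polynomially bounded. The same bounds hold for a smooth function $\Phi\in[0,1]$ of $F$ that vanishes for $F\le\alpha^8$ and equals one for $F\ge2\alpha^8$.

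\emph{Step 3: Lindeberg replacement.} Pass from $M$ to $\hat M$ one pair at a time. All intermediate matrices are admissible. Compare both versions of a pair with its version in $M_0$, and expand in the off-diagonal entry.

Odd orders vanish, since the signs of $a_e$ and $c_e$ are independent and fair. In both versions the second-order term is $t/(2n)$ times the second derivative with the pair absent, up to an error. For the deleted entries this error and the fourth-order remainder total $Q^C(t/n)n^{-4/5}$. For the Gaussian entry they total $Q^C(t/n)(\E\min(1,|a_e|)+t/n)$, and $\E\min(1,|a_e|)\le C\log n/n$. The diagonal of $W$ costs $Q^Ct$.

Summing gives $|\E\Phi(M)-\E\Phi(\hat M)|\le Q^Cn^{-1/5}$. So for typical $\Gamma$, we have $F(M)\le2\alpha^8$ except with conditional probability $n^{-1/20}$.

\emph{Step 4: the null vector.} Sample from $\Prob_{e_0}$ and replace $\kappa_{e_0}$ by an independent uniform phase, obtaining $M'$. Then $M'$ has uniform phases, and $Y$ changes by at most $Q^C/n$. The vector $M'f$ is supported on the endpoints of $e_0$. Except with probability $C\alpha^5\log n$, those two rows of $M'$ have $\ell^1$ norm at most $\alpha^{-5}$, so that $\|M'f\|_1\le2Q\alpha^{-5}$.

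For $u=f/\sqrt n$ and $N=M'$, the Ward identity gives
\[
\|u-\Pi_1u\|\le\|M'u\|_1\sqrt{Q/\eta_1}\le\alpha^8/\Lambda,\qquad\|\Pi_1\|_{HS}^2\le Qn\eta_1 .
\]
Shift $\xi$ by $ru$ and use Jensen's inequality:
\[
F(M')\ge\E_\xi\tilde Y(\Pi_1u+\Pi_1\xi/r)-r^2/(2b)\ge\tilde Y(u)-C\alpha^8 .
\]
Taking both signs in $\tilde Y$ completes the proof. \qed

\subsection{The Gaussian vector at two vertices}
Write $\zeta_i=\sqrt n\,\hat g_i$, and define
\[
\Psi(\zeta_1,\zeta_2)=\frac2\pi\arcsin\frac{\min(|\zeta_1|,|\zeta_2|)}{\max(|\zeta_1|,|\zeta_2|)},\qquad\rho_n=\E\Psi(\zeta_1,\zeta_2).
\]

\begin{lem}\label{lem:two}
For large $n$ we have $c\le\rho_n\le\frac12$. Moreover, there is $\varsigma=Q^{-C}$ such that
\begin{equation}\label{eq:region}
\min(|\zeta_1|,|\zeta_2|,|\zeta_1+\zeta_2|,|\zeta_1-\zeta_2|)\ge\varsigma,\qquad\max(|\zeta_1|,|\zeta_2|)\le Q
\end{equation}
fails with probability at most $\alpha^{10}$. The same holds conditionally on the pair $12$ being a strong edge.
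\end{lem}

\begin{proof}
Let $g_v=(G_0)_{vv}$ and $y_v=\im g_v$. Average $s/(s-ig_v)$ over the red phases. The blue part $H$ satisfies $\Prob(\|H\e_v\|>r)\le C/r$. Also $|G^0_{vv}|\le3$ and $\im G^0_{vv}\ge\frac13(1+\|H\e_v\|^2)^{-1}$. Taking real parts gives
\[
\Prob(|g_v|\ge s)\le C/s,\qquad\Prob(|g_v|\le s)\le C\sqrt s .
\]
By Lemma~\ref{lem:deloc}(2), $\Prob(y_v\le s)\le C(Qs)^{1/4}$ for $s\ge n^{-0.01}$.

Let $U=\{1,\dots,12\}$. By exchangeability and the Ward identity, with probability $1-O(n^{-1/10})$ the off-diagonal entries of the block $G_U$ of $G_0$ are at most $n^{-1/5}$, and all pairs in $U$ are negligible. Overwriting pairs in $U$ adds a matrix $\Delta$ supported on $U$. It replaces $\im G_U$ by
\begin{equation}\label{eq:insert}
T^*(\im G_U)T,\qquad T=(1+\Delta G_U)^{-1}.
\end{equation}

Overwrite $12$ by a strong edge. Except with probability $\alpha^{11}$, both $\im G_U$ and \eqref{eq:insert} are bounded below by $Q^{-C}$. They are w.o.p.\ bounded above by $CQ$. This gives the claims about \eqref{eq:region}.

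Next fix a large constant $K$, and overwrite instead the pairs $1v$, $2\le v\le11$, by edges with $1/K\le|a_e|\le2/K$. The number of such edges at vertex $1$ is binomial with mean of order $K$. So the law of $(y_1,y_{12})$ changes by $O(K^{-1/2})+o(1)$ in total variation.

Except with probability $O(K^{-1/2})$, all $|g_v|$ with $v\in U$ lie in $[1/K,\sqrt K]$. Then $|T_{v1}|\ge K^{-2}/4$ for $2\le v\le11$. By \eqref{eq:insert}, the new $y_1$ is at least $cK^{-4}\max_{2\le v\le11}y_v$, and $y_{12}$ changes by a factor $1+o(1)$, with probability $1-o(1)$. By exchangeability, $y_{12}$ exceeds this maximum with probability at most $1/11$. So $\Prob(y_1\ge cy_2)\ge\frac34$ for some absolute $c>0$. By symmetry $\Prob(c\le y_1/y_2\le1/c)\ge\frac12$.

Finally, $\rho_n=\E\Psi(\sqrt{y_1}N_1,\sqrt{y_2}N_2)+o(1)$ with independent standard normal $N_i$. This gives the lower bound. Both $\arcsin e^{-|s|}$ and the density of $\log|N_1/N_2|$ are even and unimodal, so the conditional mean is largest when $y_1=y_2$. It then equals $8\pi^{-2}\int_0^1(1+\tau^2)^{-1}\arcsin\tau\,d\tau<\frac12$.
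\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:BG}, it suffices to work under $\Prob_{e_0}$, uniformly in $e_0$ and in typical $\Gamma$. Note that $\beta\sim E\sim pn^2/2$. By Lemma~\ref{lem:formula},
\[
Z=(\lambda_1+\lambda_2)\sig M+\sum_ez_e,\qquad z_e=-\lambda_1s_e+\lambda_2r_e .
\]

\emph{The signature is negligible.} Resampling $\kappa_{e_0}$ changes it by at most four, so we may take uniform phases. By Lemma~\ref{lem:deloc} at $\eta=n^{-1/4}$, it is w.o.p.\ within $CQn^{3/4}$ of $\frac2\pi\tr\arctan(\sqrt nM)$. This trace has mean zero, by the symmetry $\kappa\mapsto-\kappa$. Resampling an edge changes it by at most $C\min(1,\sqrt n(|a_e|+|a_e'|))$, so its variance is $O(n^{3/2})$. Hence $\E(\sig M)^2=o(E)$.

\emph{Splitting the sum.} Define
\[
h_e=z_e\mathbf 1_{|a_e|\le\alpha}-\big(A_1(\tau_e)\sgn a_e+A_2(\tau_e)\sgn c_e\big)\mathbf 1_{\alpha<|a_e|\le2\alpha},
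\]
where, integrating over $\kappa_e$ with $\tau_e=\tau$ fixed,
\[
A_1(\tau)=\frac{\int_{|a_e|\le\alpha}z_ea_e}{\int_{\alpha<|a_e|\le2\alpha}|a_e|},\qquad
A_2(\tau)=\frac{\int_{|a_e|\le\alpha}z_ec_e}{\int_{\alpha<|a_e|\le2\alpha}|c_e|}.
\]
Both coefficients are $O(\log n)$. The functions $z_e$ and $h_e$ are odd in $\kappa_e$, and \eqref{eq:orth} holds. The difference $z_e-h_e$ is supported on strong edges.

\emph{The strong edges are negligible.} Let $\vartheta$ be a smooth cutoff equal to one on the region \eqref{eq:region}, and supported on the same region with $\varsigma/2$ and $2Q$. If $\vartheta(f_u,f_v)\neq0$, then $1-|\tau_e|\ge\varsigma/(4Q)$. On a strong edge this gives $r_e=-\sgn c_e$. It also places the sign change $\cos\kappa_e=\tau_e$ well inside the range of integration, so that $A_1$ and $A_2$ have derivatives at most $Q^C$.

Thus Proposition~\ref{prop:strong} applies to $\Xi=(z_e-h_e)\vartheta$ and to $\Xi=1-\vartheta$, with $\Xi_0=0$. In the first case $\E\bar Y=0$, because $\kappa\mapsto-\kappa$ reverses $\Xi$ and preserves $\im G_0$. In the second case $\E\bar Y\le C\alpha^9$, by Lemma~\ref{lem:two}.

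So $|\sum_e(z_e-h_e)|\le Cn\alpha^4\log n$, except with probability $2\alpha^4$. W.o.p.\ the sum is at most $Cn\alpha^{-1}\log n$. Its $L^2$ norm is therefore $O(n\alpha\log n)=o(\sqrt E)$. With $X$ as in Proposition~\ref{prop:weak}, we have shown
\begin{equation}\label{eq:ZX}
\E(Z/\sqrt E-X)^2\to0 .
\end{equation}

\emph{The variance.} W.o.p.\ $V=\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2E^{-1}\sum_es_er_e+o(1)$. For a fixed vector $f$, the mean of $s_er_e=\sgn(|\tau_e|-\sgn(\tau_e)\cos\kappa_e)$ is $\Psi(f_u,f_v)$.

As $f$ varies, the signs $s_er_e$ are determined by $6E$ linear forms in $f$, so they form at most $(CE)^n$ patterns. Symmetrization and Hoeffding's inequality give
\[
\E\sup_f\Big|\sum_e\big(s_er_e-\Psi(f_u,f_v)\big)\Big|\le C\sqrt{nE\log n}=o(E).
\]

The matrix $(\Psi(f_u,f_v))_{u,v}$ has trace $n$. It is positive semidefinite by P\'olya's criterion, as $\arcsin e^{-s}$ is convex and decreasing for $s\ge0$. The adjacency matrix of a typical graph is within $\sqrt n\log n$ of $p\mathbf 1\mathbf 1^T$ in norm. Hence
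\[
E^{-1}\sum_e\Psi(f_u,f_v)=n^{-2}\sum_{u\ne v}\Psi(f_u,f_v)+o(1).
\]
Apply Proposition~\ref{prop:strong} with $\Xi=0$ to $\Xi_0=\Psi\vartheta$ and to $\Xi_0=1-\vartheta$. By Lemma~\ref{lem:two}, the right side is $\rho_n+o(1)$ in probability.

Thus $V-v_n\to0$ in probability, where $v_n=\lambda_1^2+\lambda_2^2-2\rho_n\lambda_1\lambda_2$ is bounded away from zero. Proposition~\ref{prop:weak} gives $\E X^{k+1}=kv_n\E X^{k-1}+o(1)$. So all moments of $X/\sqrt{v_n}$ converge to those of $N(0,1)$. Together with \eqref{eq:ZX} and the symmetry of the law of $Z$, this proves the theorem. \qed

\section{Summary}

The Gaussian limit of the Neumann surplus, obtained in \cite{Alon,AB} for trees of interior degree three, holds for all trees, for complete graphs and for almost all graphs. In the last two cases the nodal and Neumann surpluses are asymptotically jointly Gaussian. They are neither asymptotically independent nor perfectly correlated.

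We have not treated arbitrary sequences of graphs. The proof of Theorem~\ref{thm:main} uses the exchangeability of $G(n,p)$ and degrees at least of order $n^{1-\delta}$. It does not cover sparse graphs, or every individual dense graph. We have also not shown that $\rho_n$ converges.

\end{document}
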